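# The extension problem for slice regular functions: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Extension Theorem of Colombo, Gentili, Sabadini and Struppa asserts that a slice regular function on a slice domain extends to the symmetric completion. It is false in general, and its corrected versions give sufficient conditions on the domain. We give a necessary and sufficient condition, valid for arbitrary slice-open sets. More generally, we determine all inclusions $\Omega\subset\Omega'$ along which every slice regular function extends uniquely, and all representation formulas valid on a given $\Omega$. For Euclidean domains the criterion is topological. For slice-open sets no topological criterion exists. The main tool is a duality theorem for $\bar\partial$ with coefficients in a sheaf with unique continuation.

## 1. Introduction

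Let $\mathbb S=\{I\in\mathbb H:I^2=-1\}$. For $z=x+iy\in\mathbb C$ put $z_I=x+yI$. For $\Omega\subset\mathbb H$ put
$$D_I=\{z\in\mathbb C:z_I\in\Omega\},\qquad D=\bigcup_I D_I,\qquad \mathbb S_z=\{I\in\mathbb S:z\in D_I\}.$$
The *symmetric completion* of $\Omega$ is $\widetilde\Omega=\{z_I:z\in D,\ I\in\mathbb S\}$.

The set $\Omega$ is *slice-open* if every $D_I$ is open. It is *speared* if, in addition, every component of every $D_I$ meets $\mathbb R$. A *slice domain* is a Euclidean domain that meets $\mathbb R$ and has all $D_I$ connected.

An $\mathbb H$-valued $C^1$ function $p$ on a plane open set is *$I$-holomorphic* if $\partial_yp=I\partial_xp$. A function $f$ on a slice-open set is *slice regular*, written $f\in\mathcal{SR}(\Omega)$, if each $f_I(z):=f(z_I)$ is $I$-holomorphic on $D_I$. We say that $\Omega$ has the *extension property* if every $f\in\mathcal{SR}(\Omega)$ extends to an element of $\mathcal{SR}(\widetilde\Omega)$.

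### Previous results

- Theorem 4.1 of [1] states that every slice domain has the extension property. Dou and Ren [2] gave a counterexample; see also Dou, Ren and Sabadini [3].
- Gentili and Stoppato [4] proved the extension property for *simple* slice domains, defined by a connectedness condition on pairs of half-slices.
- Ghiloni and Stoppato [5, Theorem 5.12] proved it for the wider class of *hinged* domains, a subclass of the speared Euclidean domains. To my knowledge this is the strongest previous form of the theorem. It is a sufficient condition.
- On slice-open sets, [3] proves the three-point representation formula along any path that starts on $\mathbb R$ and lies in all three slices.
- Dou, Jin, Ren and Sabadini [6] characterized the domains of existence of slice regular functions as the 2-path-symmetric sets. This does not decide whether the functions on a given set have single-valued extensions to a given larger set.

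### New results

Let $F_z$ be the left $\mathbb H$-vector space with basis $e_I$, $I\in\mathbb S_z$. For a finite sum $a=\sum a_Ie_I$ put
$$D_a=\bigcap_{a_I\ne0}D_I,\qquad \varepsilon(a)=\Big(\sum a_I,\ \sum a_II\Big)\in\mathbb H^2 .$$
Let $(R_z)_{z\in\mathbb C}$ be the smallest family of subspaces $R_z\subset F_z$ such that:

**(R1)** $F_x\cap\ker\varepsilon\subset R_x$ for every real $x$;

**(R2)** if $a\in R_z$, then $a\in R_w$ for every $w$ in the component of $D_a$ containing $z$.

Thus $R_z$ consists of the relations obtained from the classical representation formula at the real axis by finitely many continuations and linear combinations. Put
$$V_z=V_z(\Omega)=F_z/R_z.$$
This space is defined from the sets $D_I$ alone, without reference to functions. By minimality, $R_z\subset\ker\varepsilon$, and $R_z(\Omega)\subset R_z(\Omega')$ when $\Omega\subset\Omega'$.

**Theorem A (all representation formulas).** *Let $\Omega$ be slice-open, $z\notin\mathbb R$ and $a\in F_z$. Then $\sum a_If(z_I)=0$ for all $f\in\mathcal{SR}(\Omega)$ if and only if $a\in R_z$.*

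**Theorem B (extension criterion).**

1. *Let $\Omega\subset\Omega'$ be slice-open. Every $f\in\mathcal{SR}(\Omega)$ has a unique extension in $\mathcal{SR}(\Omega')$ if and only if the natural map $V_z(\Omega)\to V_z(\Omega')$ is bijective for every $z\in\mathbb C$.*
2. *Let $\Omega$ be slice-open, and suppose every component of $D$ meets $\mathbb R$. Then $\Omega$ has the extension property if and only if $\dim_{\mathbb H}V_z=2$ for every $z\in D$.*

Components of $D$ that miss $\mathbb R$ are elementary and are treated in Remark 3.4.

For Euclidean open sets the linear algebra disappears. Let $(\sim_z)$ be the smallest family of equivalence relations on the sets $\mathbb S_z$ such that:

**(H1)** for real $x$, all elements of $\mathbb S_x$ are equivalent;

**(H2)** if $I\sim_zJ$, then $I\sim_wJ$ for every $w$ in the component of $D_I\cap D_J$ containing $z$.

Let $\nu(z)$ be the number of classes of $\sim_z$. Let $X$ be the set of pairs $(z,C)$, where $C$ is a class of $\sim_z$.

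**Theorem C (Euclidean domains).**

1. *If $\Omega$ is open in $\mathbb H$ and speared, then $\dim_{\mathbb H}V_z=2\nu(z)$.*
2. *A Euclidean domain meeting $\mathbb R$ has the extension property if and only if it is speared and $\nu\equiv1$ on $D$. In particular, a slice domain has the extension property if and only if $\nu\equiv 1$ on $D$.*
3. *If $\Omega$ is open in $\mathbb H$ and speared, then $X$ is a possibly disconnected Riemann surface over $D$, with antiholomorphic involution $\sigma(z,C)=(\bar z,-C)$. The formula*
$$f(z_I)=G_1(z,[I])+I\,G_2(z,[I])$$
*identifies $\mathcal{SR}(\Omega)$ with the space of holomorphic maps $G=G_1+\sqrt{-1}\,G_2:X\to\mathbb H\otimes\mathbb C$ satisfying $G\circ\sigma=G_1-\sqrt{-1}\,G_2$.*

The relation $\sim$ is modelled on the hinged points of [5], and the "if" half of C(2) should be credited to that paper. No proof below depends on comparing the two formulations. The new content of C(2) is necessity. Part (3) is a form of the Extension Theorem that holds on every slice domain. Related Riemann domains appear in [2] and [6].

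**Theorem D (no topological criterion in general).** *There are slice-open sets $\Omega_t$, $t>5$, containing $\mathbb R$ and with all slices connected, such that:*

- *any two of them are related by a homeomorphism of $\mathbb H$ of the form $x+yI\mapsto x+y\,\theta(I)$, where $\theta$ is an odd homeomorphism of $\mathbb S$;*
- *$\Omega_t$ has the extension property if and only if $t\neq6$.*

The difficulty in Theorems A and B is to construct enough slice regular functions. The spaces $V_z$ may be infinite-dimensional, and nothing is assumed about the boundaries of the $D_I$. Section 2 supplies the required existence theorem. Its functional-analytic outline follows Malgrange's duality method [7]. The key additional step is the finiteness Lemma 2.2.

## 2. Duality for sheaves with unique continuation

A *rectangle* is a bounded open rectangle with sides parallel to the axes. Let $\mathcal K$ be a sheaf of complex vector spaces on $\mathbb C$. Write $s(z)\in\mathcal K_z$ for the germ of a section $s$. Call $\mathcal K$ *admissible* if:

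- a section over a connected open set that has one zero germ is zero;
- there are countably many sections $s_j\in\mathcal K(B_j)$, over rectangles $B_j$, whose germs span all stalks.

Assume that $\mathcal K$ is admissible. Finitely many sections over a rectangle that are linearly independent at one point are then independent at every point. We call such a family a *frame*. Any finitely many sections over a rectangle are constant linear combinations of a frame.

Let $\mathcal O$ be the sheaf of holomorphic functions, and put $\mathcal K^\#=\operatorname{Hom}_{\mathbb C}(\mathcal K,\mathcal O)$. The map $\varphi\mapsto(\varphi(s_j))_j$ identifies $\mathcal K^\#$ with the set of $g\in P:=\prod_j\mathcal O(B_j)$ such that, for finite sums with constant coefficients,
$$\sum c_js_j=0\text{ on a disc}\quad\Longrightarrow\quad\sum c_jg_j=0\text{ on that disc}.\tag{1}$$
This is a closed subspace of the separable Fréchet space $P$. For any $s\in\mathcal K(U)$ the map $\varphi\mapsto\varphi(s)\in\mathcal O(U)$ is continuous, because $s$ is locally a finite combination of the $s_j$.

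A *field* is a map $z\mapsto u(z)\in\mathcal K_z$ that is locally a finite sum $\sum h_kt_k$, with smooth functions $h_k$ and sections $t_k$. Any two such expressions can locally be rewritten in a common frame. Hence $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$ act on fields through their coefficients. For the same reason, a field with values in the span of a given frame has smooth coefficients in that frame.

Let $\mathcal T(\mathcal K)$ be the space of compactly supported fields. By a partition of unity, each of its elements has the form
$$v_h=\sum_jh_js_j,\qquad h=(h_j)\in\bigoplus_jC_c^\infty(B_j).$$
For $\varphi\in\mathcal K^\#$, the local formula $\varphi(u)=\sum h_k\varphi(t_k)$ defines a smooth function, and $\varphi(\bar\partial u)=\bar\partial\varphi(u)$. For $u\in\mathcal T(\mathcal K)$ put $\langle\varphi,u\rangle=\int_{\mathbb C}\varphi(u)\,dx\,dy$.

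**Lemma 2.1.** *The operator $\bar\partial$ is injective on $\mathcal T(\mathcal K)$.*

*Proof.* If $\bar\partial u=0$, the coefficients of $u$ in local frames are holomorphic. So the interior of the zero set of $u$ is closed. It is also nonempty, hence equals $\mathbb C$. ∎

For the next two lemmas, fix $m$ and rectangles $Q_j\Subset B_j$ for $j\le m$. Let
$$Z=\Big\{u\in\mathcal T(\mathcal K):\ \bar\partial u=\sum_{j\le m}h_js_j\ \text{ for some }h_j\in C_c^\infty(Q_j)\Big\}.$$

**Lemma 2.2 (finiteness).** *There is a compact set $L\supset\bigcup Q_j$ outside which all $u\in Z$ vanish. Moreover, every point lies in a rectangle carrying a single frame whose span contains, on that rectangle, the values of all $u\in Z$ and of all fields $hs_j$ with $j\le m$ and $h\in C_c^\infty(Q_j)$.*

*Proof.* Put $\mathcal K^0_z=\operatorname{span}\{s_j(z):j\le m,\ z\in Q_j\}$. For a finite set $A\subset Z$ put
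$$W_z=\mathcal K_z^0+\operatorname{span}\{\partial^nu(z):u\in A,\ n\ge0\},\qquad d_A(z)=\dim W_z .$$

*Step 1: local structure.* Fix $z$. Among the $s_j$ with $z\in Q_j$, choose $t_1,\dots,t_r$ giving a basis of $\mathcal K^0_z$. Let $u\in A$, with $\bar\partial u=\sum h_js_j$. Take a small rectangle $U\ni z$ that lies in $Q_j$ whenever $z\in Q_j$, and misses $\operatorname{supp}h_j$ whenever $z\notin Q_j$. Shrinking $U$, extend $t_1,\dots,t_r$ to a frame in which $u=\sum g_kt_k$.

On $U$ the field $\bar\partial u$ has values in the span of $t_1,\dots,t_r$. So $g_k$ is holomorphic for $k>r$. Expanding these functions in a basis $\gamma_1,\dots,\gamma_p$ of their linear span gives
$$u=\sum_{k\le r}g_kt_k+\sum_{l\le p}\gamma_l\tau_l,\qquad\tau_l\in\mathcal K(U).$$
By the identity theorem, the vectors $(\gamma_l^{(n)}(w))_{l}$, $n\ge0$, span $\mathbb C^p$ at every $w\in U$. Also $t_k(w)\in\mathcal K^0_w$ for $k\le r$. Therefore
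$$\mathcal K^0_w+\operatorname{span}_n\{\partial^nu(w)\}=\mathcal K^0_w+\operatorname{span}_l\{\tau_l(w)\}.$$

Do this for each $u\in A$ and shrink $U$. We obtain a finite-dimensional space $E\subset\mathcal K(U)$, containing $t_1,\dots,t_r$, such that
$$W_w=\mathcal K^0_w+E(w)\qquad(w\in U).\tag{2}$$
Here $W_z=E(z)$, and $\dim E(w)$ is constant by unique continuation. Hence
$$d_A(z)\le d_A(w)\le d_A(z)+m\qquad(w\in U).\tag{3}$$
If $w\in U$ belongs to exactly the same $Q_j$ as $z$, then $\mathcal K^0_w\subset E(w)$, so $d_A(w)=d_A(z)$.

*Step 2: a bound independent of $A$.* The lines containing the sides of the $Q_j$ partition $\mathbb C$ into finitely many relatively open convex cells of dimensions $0,1,2$. Let $M$ be their number. Each cell is contained in, or disjoint from, each $Q_j$. By Step 1, $d_A$ is locally constant, hence constant, on each cell.

Call two cells adjacent if one meets the closure of the other. By (3), the values of $d_A$ on adjacent cells differ by at most $m$. The adjacency graph is connected because $\mathbb C$ is connected. Since $d_A$ vanishes outside a compact set, $d_A\le mM$ everywhere.

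*Step 3: conclusion.* Choose $A$ maximizing the sum of the values of $d_A$ over the cells. Adding any $u\in Z$ to $A$ then changes no $W_z$. So $u(z)\in W_z$ for all $u\in Z$ and all $z$.

Let $L$ be the union of the closures of the $Q_j$ and the supports of the members of $A$. Near a point $z$, take a frame spanning $E$ and those $s_j$ for which $z$ is in the closure of $Q_j$. By (2), it has the required property on a small rectangle around $z$. ∎

**Lemma 2.3.** *For $j\le m$, let $h_j^n,h_j\in C_c^\infty(Q_j)$, with $h^n_j\to h_j$ uniformly together with all derivatives. If $v_{h^n}\in\bar\partial\mathcal T(\mathcal K)$ for all $n$, then $v_h\in\bar\partial\mathcal T(\mathcal K)$.*

*Proof.* Write $v_{h^n}=\bar\partial u_n$, so that $u_n\in Z$. Choose finitely many framed rectangles $U_\alpha$ from Lemma 2.2, and open sets $U'_\alpha\Subset U_\alpha$ covering $L$.

Let $Y$ be the space of fields that vanish off $L$ and, on each $U_\alpha$, have values in the span of its frame. Then $Z\subset Y$. For $u\in Y$ let $u^\alpha$ be its coefficient vector on $U_\alpha$, and put
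$$\|u\|=\max_\alpha\sup_{U'_\alpha}|u^\alpha|.$$
On the rectangle $U_\alpha\cap U_\beta$, both frames are constant combinations of a common frame. So $|u^\alpha|\le C|u^\beta|$ there, with $C$ independent of $u$. Hence $\sup_{U_\alpha}|u^\alpha|\le C\|u\|$.

Consider a norm-bounded sequence in $Y$ whose $\bar\partial$-derivatives have coefficients converging in every $C^\infty(U_\alpha)$. By the interior estimates for $\bar\partial$ and the Arzelà–Ascoli theorem, a subsequence converges in every $C^\infty(U_\alpha)$. The limits agree on overlaps and vanish off $L$. They therefore define an element of $Y$, to which the subsequence converges in norm.

If $\|u_n\|\to\infty$ along a subsequence, apply this to $u_n/\|u_n\|$. The limit has norm $1$ and is annihilated by $\bar\partial$, contradicting Lemma 2.1. So $(u_n)$ is bounded, and a subsequential limit $u$ satisfies $\bar\partial u=v_h$. ∎

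**Theorem 2.4 (duality).** *Let $\mathcal K$ be admissible and $v\in\mathcal T(\mathcal K)$. Then $\langle\varphi,v\rangle=0$ for all $\varphi\in\mathcal K^\#$ if and only if $v\in\bar\partial\mathcal T(\mathcal K)$.*

*Proof.* The "if" part is Stokes' theorem. For the converse, define functionals on $P$ by $\Lambda_h(g)=\sum_j\int h_jg_j\,dx\,dy$.

(i) *Every continuous linear functional $\Lambda$ on $P$ equals some $\Lambda_h$.* There are $m$, $C$ and compact sets $L_j\subset B_j$ with
$$|\Lambda(g)|\le C\max_{j\le m}\sup_{L_j}|g_j|.\tag{4}$$
By the Hahn–Banach and Riesz theorems, $\Lambda$ is represented by measures $\mu_j$ on $L_j$ of total variation at most $C$. Take a radial mollifier $\rho$ with small support, depending only on the sets $L_j\subset B_j$. By the mean value property, $h_j=\mu_j*\rho$ represents $\Lambda$.

(ii) *If $\Lambda_h=0$, then $v_h\in\bar\partial\mathcal T(\mathcal K)$.* The Cauchy transform $k_j=h_j*\frac1{\pi z}$ satisfies $\bar\partial k_j=h_j$. It vanishes outside $B_j$, because $h_j$ annihilates $\mathcal O(B_j)$. By analytic continuation it vanishes outside the convex hull of $\operatorname{supp}h_j$. So $k_j\in C_c^\infty(B_j)$ and $v_h=\bar\partial\sum k_js_j$.

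Put $N=\{\Lambda_h:v_h\in\bar\partial\mathcal T(\mathcal K)\}$. By (ii), for every $h$,
$$\Lambda_h\in N\iff v_h\in\bar\partial\mathcal T(\mathcal K).\tag{5}$$

(iii) *$N$ is weak\* closed.* We use the Krein–Šmulian theorem [8, IV.6.4]: a convex subset of the dual of a Fréchet space is weak\* closed if its intersection with the polar of each neighbourhood of $0$ is weak\* closed. These polars are weak\* metrizable, since $P$ is separable.

So let $\Lambda_n\in N$ satisfy one fixed estimate (4) and converge weak\* to $\Lambda$. After passing to a subsequence, the representing measures $\mu^n_j$ converge weak\* to measures $\mu_j$, which represent $\Lambda$. Then $\mu_j^n*\rho\to\mu_j*\rho$ uniformly with all derivatives, and the supports lie in fixed rectangles $Q_j\Subset B_j$. By (5) and Lemma 2.3, $\Lambda\in N$.

(iv) *Every $g\in P$ annihilated by $N$ belongs to $\mathcal K^\#$.* Suppose $\sum c_js_j=0$ on a disc $\Delta$. For $\chi\in C_c^\infty(\Delta)$ put $h=(c_j\chi)_j$. Then $v_h=0$, so $\int\chi\sum c_jg_j=0$. Since $\chi$ is arbitrary, (1) holds.

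Now let $v=v_h$ be annihilated by $\mathcal K^\#$. By (iv), $\Lambda_h$ vanishes on the annihilator of $N$. By (iii) and the bipolar theorem, $\Lambda_h\in N$. Apply (5). ∎

**Corollary 2.5.** *Let $\mathcal K$ and $\mathcal K'$ be admissible.*

1. *If $s$ is a section of $\mathcal K$ with $s(z)\ne0$, then the function $\varphi(s)$ is nonzero at $z$ for some $\varphi\in\mathcal K^\#$.*
2. *A morphism $\mathcal K\to\mathcal K'$ is an isomorphism if and only if the induced map $\mathcal K'^\#\to\mathcal K^\#$ is bijective.*

*Proof.* Let $s$ be a section over a disc of centre $z$ and radius $r$. Choose a smooth function $b$ with $b(0)=1$ that vanishes on $[r^2/2,\infty)$. Define functions of $\zeta$ by
$$\ell=\zeta-z,\qquad\psi=b(|\ell|^2),\qquad\chi=b'(|\ell|^2).$$
Then $\bar\partial\psi=\ell\chi$. By the mean value property, $\langle\varphi,\chi s\rangle=-\pi\,\varphi(s)(z)$.

(1) Suppose every $\varphi(s)$ vanishes at $z$. Theorem 2.4 gives $\chi s=\bar\partial u$ with $u\in\mathcal T(\mathcal K)$. Then $\bar\partial(\psi s-\ell u)=0$, so $\psi s=\ell u$ by Lemma 2.1. Evaluating at $z$ gives $s(z)=0$.

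(2) Only the "if" part needs proof. By (1), surjectivity of $\mathcal K'^\#\to\mathcal K^\#$ makes $\mathcal K\to\mathcal K'$ injective. So regard $\mathcal K$ as a subsheaf of $\mathcal K'$, and let $s$ be a section of $\mathcal K'$ near $z$.

By the open mapping theorem, $\mathcal K'^\#\to\mathcal K^\#$ is a topological isomorphism. Thus $\varphi\mapsto\langle\varphi,\chi s\rangle$ is a continuous functional of $\varphi|_{\mathcal K}$. By Hahn–Banach and (i), it equals $\langle\varphi,v\rangle$ for some $v\in\mathcal T(\mathcal K)$. Theorem 2.4 for $\mathcal K'$ gives $\chi s-v=\bar\partial u$ with $u\in\mathcal T(\mathcal K')$. Hence
$$\ell v=\bar\partial(\psi s-\ell u).$$
So $\ell v$ is annihilated by $\mathcal K'^\#$, and therefore by $\mathcal K^\#$. Theorem 2.4 for $\mathcal K$ gives $\ell v=\bar\partial u_1$ with $u_1\in\mathcal T(\mathcal K)$. By Lemma 2.1 for $\mathcal K'$, $u_1=\psi s-\ell u$. Thus $s(z)=u_1(z)\in\mathcal K_z$. ∎

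## 3. Proofs of Theorems A and B

Let $\Omega$ be slice-open. We repeatedly use that $\varepsilon(e_I)=(1,I)$ and $\varepsilon(e_J)=(1,J)$ form a basis of $\mathbb H^2$ when $I\neq J$.

Let $F$ be the direct sum, over $I\in\mathbb S$, of the constant sheaves $\mathbb He_I$ on $D_I$, extended by zero to $\mathbb C$. Its stalks are the $F_z$. By (R2), the $R_z$ are the stalks of a subsheaf $R$. Put $V=F/R$.

A section of $V$ is locally the class of a constant $a$ on a disc contained in $D_a$. By (R2), it vanishes everywhere or nowhere on that disc. So $V$ has unique continuation.

Define $\iota(\sum a_Ie_I)=\sum a_II\,e_I$. This map is left $\mathbb H$-linear, satisfies $\iota^2=-1$ and $D_{\iota a}=D_a$, and preserves $\ker\varepsilon$. So the family $(\iota R_z)$ satisfies (R1) and (R2), and minimality gives $\iota R_z=R_z$. We regard $F$ and $V$ as sheaves of complex vector spaces, with $i$ acting as $\iota$.

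**Lemma 3.1.** *If $f\in\mathcal{SR}(\Omega)$ and $a\in R_z$, then $\sum a_If_I=0$ near $z$.*

*Proof.* The $a\in F_z$ with this property form subspaces, which satisfy (R2) by real analyticity. Near a real point $x\in\Omega$ we have $f_I(w)=\sum_n(w_I-x)^nc_n$. The $c_n$ are the Taylor coefficients of $f|_{\Omega\cap\mathbb R}$, so they do not depend on $I$. Also $(w_I-x)^n=\alpha_n(w)+I\beta_n(w)$, with $\alpha_n,\beta_n$ real and independent of $I$. Hence (R1) holds too, and minimality finishes the proof. ∎

**Lemma 3.2.** *There is a bijection $(g,h)\mapsto\varphi$ from $\mathcal{SR}(\Omega)^2$ onto $\operatorname{Hom}_{\mathbb C}(V,\mathcal O)$, compatible with inclusions of slice-open sets, characterized by*
$$\operatorname{Re}\varphi(a)=\operatorname{Re}\sum a_I(g_I+Ih_I).$$

*Proof.* Complex linear morphisms $\varphi:F\to\mathcal O$ correspond to families of $I$-holomorphic functions $p_I:D_I\to\mathbb H$ through
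$$\varphi(ce_I)=\operatorname{Re}(c\,p_I)-i\operatorname{Re}(cI\,p_I)\qquad(c\in\mathbb H).$$
Indeed, the real parts determine $p_I$, and complex linearity forces the imaginary parts. The Cauchy–Riemann equations for all $c$ then say that $\partial_yp_I=I\partial_xp_I$.

Since $R$ is stable under $\iota$ and left multiplication by $\mathbb H$, the morphism $\varphi$ vanishes on $R$ exactly when
$$\sum a_Ip_I=0\ \text{ near }z,\qquad\text{for all }z\text{ and all }a\in R_z.\tag{6}$$
If $g,h\in\mathcal{SR}(\Omega)$, then $p_I=g_I+Ih_I$ is $I$-holomorphic. It satisfies (6) by Lemma 3.1, applied to $a$ and $\iota a$.

Conversely, let $(p_I)$ satisfy (6). The only possible choice of $g,h$ is
$$g(z_I)=\tfrac12\big(p_I(z)+p_{-I}(\bar z)\big),\qquad h(z_I)=-\tfrac I2\big(p_I(z)-p_{-I}(\bar z)\big).$$
Both right-hand sides are $I$-holomorphic in $z$ and invariant under $(z,I)\mapsto(\bar z,-I)$. At a real point $x\in\Omega$, (R1) and (6) show that $e_I\mapsto p_I(x)$ factors through $\varepsilon$. So $p_I(x)=b+Ic$ with $b,c$ independent of $I$, and the formulas give $g(x)=b$, $h(x)=c$. Thus $g$ and $h$ are well defined and slice regular. ∎

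**Lemma 3.3.** *If $\Omega$ is speared, then $V$ is admissible.*

*Proof.* It remains to prove countable generation. Consider the countably many connected finite unions $U$ of rational rectangles with $U\cap\mathbb R\ne\emptyset$. For each $U$, select two distinct units $J$ with $U\subset D_J$, or all such units if there are fewer than two.

Let $I\in\mathbb S_z$. Since $\Omega$ is speared, $z\in U\subset D_I$ for one of these sets $U$. If $I$ was not selected for $U$, then two other units $J,K$ were. Choose $\alpha,\beta\in\mathbb H$ with $e_I-\alpha e_J-\beta e_K\in\ker\varepsilon$. By (R1) and (R2), this element lies in $R_z$.

So $V$ is generated by the sections $ce_J$, with $c\in\{1,i,j,k\}$ and $J$ selected, over the rational rectangles in $D_J$. ∎

For a general slice-open $\Omega$, let $\Omega^s$ be the union of those components of slices that meet $\mathbb R$, and put $\Omega^f=\Omega\setminus\Omega^s$. Both sets are slice-open, $\Omega^s$ is speared, and
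$$\mathcal{SR}(\Omega)=\mathcal{SR}(\Omega^s)\times\mathcal{SR}(\Omega^f),\qquad V(\Omega)=V(\Omega^s)\oplus F(\Omega^f).\tag{7}$$
For the second formula, note that for $a\in F_z(\Omega^s)$ the component of $D_a$ containing $z$ is the same for $\Omega$ and for $\Omega^s$. Hence $R_z(\Omega)=R_z(\Omega^s)$. On $\Omega^f$, a slice regular function can be prescribed independently on each component of each slice.

**Proof of Theorem A.** The "if" part is Lemma 3.1. Conversely, suppose $\sum a_If(z_I)=0$ for all $f$. Testing with the characteristic functions of components of slices of $\Omega^f$ shows that $a_I=0$ whenever $z_I\in\Omega^f$. By (7), we may assume that $\Omega$ is speared.

Apply the identity to the slice regular function $qf(q)$. Since $z\notin\mathbb R$, we obtain $\sum a_IIf(z_I)=0$ for all $f$. By Lemma 3.2, $\operatorname{Re}\varphi(a)(z)=0$ for every $\varphi\in V^\#$. Applying this also to $i\varphi$ gives $\varphi(a)(z)=0$. By Lemma 3.3 and Corollary 2.5(1), $a\in R_z$. ∎

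**Proof of Theorem B.** (1) If $V(\Omega)\to V(\Omega')$ is an isomorphism, then restriction is bijective by Lemma 3.2. If both sets are speared, the converse follows from Lemmas 3.2 and 3.3 and Corollary 2.5(2). We reduce the general case to this one.

Suppose restriction is bijective. Let $x$ be a real point of $\Omega'\setminus\Omega$, and let $g$ extend $(q-x)^{-1}$. Then $(q-x)g(q)=1$ on $\Omega$, hence on $\Omega'$ by uniqueness. This is impossible at $q=x$. So $\Omega\cap\mathbb R=\Omega'\cap\mathbb R$.

The extension of the characteristic function of $\Omega^f$ therefore vanishes on $\Omega'\cap\mathbb R$, hence on $\Omega'^s$. Thus $\Omega^f\subset\Omega'^f$. Clearly $\Omega^s\subset\Omega'^s$. By (7), restriction is bijective for each of these two inclusions.

Suppose $p\in\Omega'^f\setminus\Omega^f$, and let $\mathbb C_I=\mathbb R+\mathbb RI$ be the plane containing $p$. Let $g\in\mathcal{SR}(\Omega'^f)$ extend the function equal to $(q-p)^{-1}$ on $\Omega^f\cap\mathbb C_I$ and to zero on the rest of $\Omega^f$. Consider the function equal to $(q-p)g(q)-1$ on $\Omega'^f\cap\mathbb C_I$ and to zero on the rest of $\Omega'^f$. It is slice regular, vanishes on $\Omega^f$, and equals $-1$ at $p$. This contradicts uniqueness. Hence $\Omega^f=\Omega'^f$, and the speared case together with (7) proves (1).

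(2) For $\widetilde\Omega$, all the sets $D_I$ equal $D$. Since each component of $D$ meets $\mathbb R$, (R1) and (R2) show that $\varepsilon:V_z(\widetilde\Omega)\to\mathbb H^2$ is bijective for $z\in D$. Extensions to $\widetilde\Omega$ are unique, because they are determined by their values on $D\cap\mathbb R\subset\Omega$.

By (1), the extension property holds exactly when $\varepsilon:V_z(\Omega)\to\mathbb H^2$ is bijective for all $z\in D$. This map is onto if $\mathbb S_z$ has at least two elements, and otherwise $\dim V_z=1$. So it is bijective exactly when $\dim V_z=2$. ∎

**Remark 3.4.** The extension problem splits over the components of $D$, each paired with its conjugate. Let $C$ be a component in the open upper half-plane. All functions extend over $C$ if and only if each $D_I\cap C$ is empty or equals $C$. For sufficiency, extend by zero. For necessity, place a pole at a boundary point of $D_I$ in $C$, on that half-slice only. With Theorem B(2), this settles the extension property for every slice-open set.

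## 4. Proof of Theorem C

**(1)** For $a\in F_z$ and a class $C$ of $\sim_z$, put $a^C=\sum_{I\in C}a_Ie_I$. We claim that
$$R_z=\{a\in F_z:\ \varepsilon(a^C)=0\text{ for every class }C\}.\tag{8}$$
The right-hand side satisfies (R1) by (H1). It satisfies (R2) because, by (H2), the partition induced on $\{I:a_I\ne0\}$ is constant on each component of $D_a$. This proves the inclusion $\subset$.

For the reverse inclusion, let $I\in\mathbb S_z$ and choose a path in $D_I$ from $z$ to $\mathbb R$. Since $\Omega$ is open and the path is compact, the path lies in $D_J$ for all $J$ in a neighbourhood $N$ of $I$ in $\mathbb S$. Every element of $\ker\varepsilon$ supported in $N$ therefore belongs to $R_z$. So $\varepsilon$ maps
$$\Pi_z(I):=\operatorname{span}\{[e_J]:J\in N\}\subset V_z$$
isomorphically onto $\mathbb H^2$. Any two distinct units of $N$ give a basis of this plane, so it does not depend on the path or on $N$. Note also that $N$ lies in the $\sim_z$-class of $I$.

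Consider the equivalence relations defined by $\Pi_z(I)=\Pi_z(J)$. They satisfy (H1), because $\dim V_x=2$ for real $x\in\Omega$.

To check (H2), suppose $\Pi_z(I)=\Pi_z(J)$, and let $\gamma$ be a path from $z$ to $w$ in $D_I\cap D_J$. Choose $I'\ne I$ so close to $I$ that $\gamma\subset D_{I'}$ and that $e_I,e_{I'}$ give bases of both $\Pi_z(I)$ and $\Pi_w(I)$. Choose $J'$ likewise. In $V_z$, the classes of $e_J$ and $e_{J'}$ are linear combinations of those of $e_I$ and $e_{I'}$. By (R2) along $\gamma$, the same two relations hold in $V_w$. Hence $\Pi_w(I)=\Pi_w(J)$.

By minimality of $\sim$, the plane $\Pi_z(I)$ depends only on the class $C$ of $I$. It contains $[a^C]$, and $\varepsilon$ is injective on it. So $\varepsilon(a^C)=0$ implies $a^C\in R_z$, which proves (8). Every class has at least two elements, so (8) gives $V_z\cong\bigoplus_C\mathbb H^2$.

**(2)** The set $D$ is the union of the image of $\Omega$ under $q\mapsto\operatorname{Re}q+i|\operatorname{Im}q|$ and the conjugate of that image. So $D$ is connected and meets $\mathbb R$. Consequently, a slice regular function on $\widetilde\Omega$ that vanishes at all real points is zero. The characteristic function of $\Omega^f$ then shows that the extension property forces $\Omega$ to be speared. Now apply (1) and Theorem B(2).

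**(3)** The images of the maps $c_I:D_I\to X$, $c_I(z)=(z,[I])$, cover $X$. By (H2), the set where $c_I=c_J$ is open and closed in $D_I\cap D_J$. Hence these maps make $X$ a Hausdorff Riemann surface, and the projection to $D$ is locally biholomorphic.

Rules (H1) and (H2) are invariant under $(z,I)\mapsto(\bar z,-I)$. So $\sigma$ is well defined. It is antiholomorphic and fixes the points over $\mathbb R$.

Let $f\in\mathcal{SR}(\Omega)$. By (8) and Lemma 3.1, for each $(z,C)\in X$ there are unique $G_1,G_2\in\mathbb H$ with $f(z_I)=G_1+IG_2$ for all $I\in C$. Uniqueness gives the symmetry under $\sigma$.

Fix distinct $I,J\in C$. Near $(z,C)$, the functions $G_1,G_2$ are constant left linear combinations of $f_I,f_J$, so they are smooth. Slice regularity gives
$$(\partial_yG_1+\partial_xG_2)+K(\partial_yG_2-\partial_xG_1)=0\qquad\text{for }K=I,J.$$
Both brackets therefore vanish, and $G$ is holomorphic.

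Conversely, let $G$ be holomorphic with the stated symmetry. Then $G_2=0$ over $\mathbb R$, and the formula defines a single-valued function on $\Omega$. It is slice regular by the same computation. ∎

## 5. Graphs, and the proof of Theorem D

Identify $\mathbb C$ with $\mathbb R+\mathbb Ri\subset\mathbb H$. The map
$$I(\lambda)=(1+\lambda j)^{-1}\,i\,(1+\lambda j)$$
is the stereographic bijection from $\mathbb C$ onto $\mathbb S\setminus\{-i\}$.

Let $\Gamma$ be a finite simple graph on the vertices $1,\dots,n$, each of degree at least $2$. Give its edges distinct labels $\lambda_e\in\mathbb C$, and put $I_e=I(\lambda_e)$. In the $(x,y)$-plane consider a strip, a bar, and $n$ pillars joining them:
$$A=\{|y|<1\},\qquad B=(0,n+1)\times(2,3),\qquad T_r=(r-\tfrac14,r+\tfrac14)\times(0,3).$$
Define
$$\Omega(\Gamma,\lambda)=\{z_I:z\in A,\ I\in\mathbb S\}\ \cup\bigcup_{e=\{r,s\}}\{z_{I_e}:z\in T_r\cup T_s\cup B\}.$$
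This set is slice-open, contains $\mathbb R$, and has connected slices.

**Proposition 5.1.** *The set $\Omega(\Gamma,\lambda)$ has the extension property if and only if every complex solution of*
$$(\xi_r-\xi_s)+\lambda_e(\eta_r-\eta_s)=0\qquad\text{for all edges }e=\{r,s\}\tag{9}$$
*has $(\xi_r,\eta_r)$ independent of $r$.*

*Proof.* Let $N_r$ be the space of elements of $\ker\varepsilon$ supported on the units $I_e$ with $r\in e$, and put $N=\sum_rN_r$. Let $B^*$ be the complex conjugate of $B$. Define $R'_z=N$ for $z\in B$. On $B^*$ define $R'_z$ in the same way, with $-I_e$ in place of $I_e$. Elsewhere put $R'_z=F_z\cap\ker\varepsilon$.

Continuation from the real axis through $A$, a single pillar and the bar shows that $R'_z\subset R_z$. The family $R'$ satisfies (R1). To check (R2), let $a\in R'_z$, and let $w$ lie in the same component of $D_a$ as $z$. Since $\varepsilon(a)=0$, by symmetry only the case $w\in B$ needs attention. In that case $a$ is supported on units $I_e$.

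- If the corresponding edges have a common vertex, then $a\in N$.
- Otherwise $D_a$ misses the strip $1\le y\le2$, so $B$ is a component of $D_a$. Then $z\in B$, and again $a\in N$.

Thus $R=R'$. In particular, $\dim V_z=2$ on $D\setminus(B\cup B^*)$.

For $z\in B$, a left linear functional on $V_z$ is a family of quaternions $(v_e)$ such that, at each vertex $r$, there are $b_r,c_r\in\mathbb H$ with $v_e=b_r+I_ec_r$ for all $e\ni r$. The pair $(b_r,c_r)$ is unique, because $r$ has degree at least $2$. So the dual of $V_z$ is the solution space of
$$(b_r-b_s)+I_e(c_r-c_s)=0\qquad(e=\{r,s\}).$$
Multiply on the left by $1+\lambda_ej$, and make the invertible substitution $\xi_r=b_r+ic_r$, $\eta_r=j(b_r-ic_r)$. The system becomes (9), with quaternionic unknowns. Its coefficients are complex, so $\dim_{\mathbb H}V_z$ equals the dimension of the space of complex solutions of (9).

The same holds on $B^*$ by symmetry. The constant solutions form a space of dimension $2$, so Theorem B(2) gives the result. ∎

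For real labels, (9) asks for a drawing of $\Gamma$ in the plane with prescribed edge directions. This is the parallel redrawing problem of rigidity theory; see Whiteley [9].

**Example 5.2.** Let $\Gamma$ be a triangle with labels $1,2,3$. Every $D_I\cap D_J$ is connected and contains $\mathbb R$, so $\nu\equiv1$ on $D$. But (9) has three equations in six unknowns, so the extension property fails. Thus Theorem C(2) does not carry over to slice-open sets.

**Proof of Theorem D.** Take the complete graph on four vertices, with labels
$$\lambda_{14}=1,\quad\lambda_{24}=2,\quad\lambda_{12}=3,\quad\lambda_{34}=4,\quad\lambda_{13}=5,\quad\lambda_{23}=t>5,$$
and let $\Omega_t=\Omega(\Gamma,\lambda)$. Subtracting a constant solution of (9), assume $\xi_4=\eta_4=0$. Then $\xi_r=-\lambda_{r4}\eta_r$ for $r\le3$, and the remaining equations are
$$\eta_2=2\eta_1,\qquad\eta_3=4\eta_1,\qquad(t-2)\eta_2=(t-4)\eta_3.$$
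They have a nonzero solution exactly when $t=6$. By Proposition 5.1, $\Omega_t$ has the extension property exactly when $t\ne6$.

For real $\lambda>0$,
$$I(\lambda)=\frac{(1-\lambda^2)i+2\lambda k}{1+\lambda^2}$$
lies in the open hemisphere with positive $k$-component. Given $t,t'>5$, choose a compactly supported homeomorphism of this hemisphere that fixes $I(1),\dots,I(5)$ and sends $I(t)$ to $I(t')$. Extend it to $\mathbb S$ by the identity on the equator and by $\theta(-I)=-\theta(I)$. Then $x+yI\mapsto x+y\,\theta(I)$ is a homeomorphism of $\mathbb H$ that carries $\Omega_t$ onto $\Omega_{t'}$. ∎

## References

1. F. Colombo, G. Gentili, I. Sabadini, D. C. Struppa, *Extension results for slice regular functions of a quaternionic variable*, Adv. Math. 222 (2009), 1793–1808; arXiv:0905.1861.
2. X. Dou, G. Ren, *Riemann slice-domains over quaternions I*, arXiv:1808.06994.
3. X. Dou, G. Ren, I. Sabadini, *Extension theorem and representation formula in non-axially-symmetric domains for slice regular functions*, J. Eur. Math. Soc. 25 (2023), 3665–3694.
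4. G. Gentili, C. Stoppato, *A local representation formula for quaternionic slice regular functions*, Proc. Amer. Math. Soc. 149 (2021), 2025–2034.
5. R. Ghiloni, C. Stoppato, *Quaternionic slice regularity beyond slice domains*, Math. Z. 306 (2024); arXiv:2312.13982.
6. X. Dou, M. Jin, G. Ren, I. Sabadini, *Domains of existence of slice regular functions in one quaternionic variable*, arXiv:2405.03394.
7. B. Malgrange, *Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution*, Ann. Inst. Fourier 6 (1956), 271–355.
8. H. H. Schaefer, *Topological Vector Spaces*, Graduate Texts in Mathematics 3, Springer.
9. W. Whiteley, *The union of matroids and the rigidity of frameworks*, SIAM J. Discrete Math. 1 (1988), 237–255.
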